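\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title[A Short Proof of Landau's Theorem for Holomorphic Curves]
{A short proof of Landau's theorem for holomorphic curves,
with an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective form of Dufresnoy's theorem due
to Cherry and Eremenko, which bounds the Fubini-Study derivative of a
holomorphic map from the unit disc to the complement of $2n+1$
hyperplanes in general position in $\mathbf{P}^n.$ The factor in their
bound that grows with $n$ is replaced by an absolute constant, and this
answers a question they raised.

The proof uses only Harnack's inequality, the sub-mean value property,
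and concavity.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_0,\ldots,H_{2n}$ be hyperplanes in $\mathbf{P}^n,$ $n\ge1,$ in
general position, so that no point lies on more than $n$ of them. For a
holomorphic curve $f=[f_0:\ldots:f_n],$ the Fubini-Study derivative is
$$
  f^\#=\frac{\|f\wedge f'\|}{\|f\|^2},\qquad\text{where}\quad
  \|f\wedge f'\|^2=\sum_{j<k}|f_jf_k'-f_kf_j'|^2
$$
and $\|f\|$ is the Euclidean norm of $(f_0,\ldots,f_n).$
Dufresnoy \cite{Dufresnoy} proved that $f^\#(0)$ stays bounded as $f$
ranges over the maps of the unit disc that omit all the $H_j.$
Cherry and Eremenko \cite{CE} found an explicit bound, and with it an
explicit lower bound for the Kobayashi metric of the complement. The aim
of this note is to prove their theorem by a shorter and more elementary
argument.

The bound is expressed through two quantities introduced in \cite{CE}.
Identify each $H_j$ with a defining linear form whose coefficient vector
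has norm~$1.$ For a set $I$ of $n+1$ indices, let $A_I$ be the matrix
whose rows are the coefficient vectors of $H_j,$ $j\in I,$ and let
$0<\lambda_0(I)\le\ldots\le\lambda_n(I)$ be the eigenvalues of
$A_IA_I^*.$ Put
\begin{equation}\label{Gdef}
  G=\max_I\,\max\left\{\log\lambda_n(I),\,
     \log\frac{n+1}{\lambda_0(I)}\right\},
  \qquad
  G^\#=\min_I\frac{\lambda_n(I)}{\sqrt{\lambda_0(I)\lambda_1(I)}}.
\end{equation}

\begin{theorem*}
If a holomorphic map $f$ from the unit disc to $\mathbf{P}^n$ omits
$2n+1$ hyperplanes $H_0,\ldots,H_{2n}$ in general position, then
$$
  f^\#(0)\le 5\cdot10^{12}\,G\,G^\#.
$$
\end{theorem*}

The main theorem of \cite{CE} is the same statement with
$5\cdot10^{12}$ replaced by
$$
  12{,}672\left(2.6\cdot10^7\log B+10^8\right)^{6(4\log B+20)},
  \qquad B=\binom{2n+1}{n+1}.
$$
This number exceeds $10^{960}$ for every $n,$ so their theorem follows
from the one above.

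The case $n=1$ is Landau's theorem, for which far better constants are
known \cite{Hempel}, \cite{Jenkins}. In higher dimensions, Cowen
\cite{Cowen} obtained an estimate from negatively curved metrics, but he
needs $2^n+1$ hyperplanes.

For $2n+1$ hyperplanes there are short qualitative proofs of
hyperbolicity by Eremenko \cite{EremenkoCurves}, based on his work with
Sodin \cite{ES}, and by Berteloot and Duval \cite{BD}; see also the
surveys \cite{Duval} and \cite{ICM}. Both start from the fact that at
each point, $n+1$ of the harmonic functions $\log|H_j\circ f|$ are close
to the largest one. Both pass to a limit in which these $n+1$ values are
equal, and then apply a uniqueness theorem. Lewis \cite{Lewis} showed
that for Picard's theorem the limit can be produced from Harnack's
inequality alone. Since they use compactness, these arguments give no
constant. The proof in \cite{CE}, which is the only effective one known
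to us, makes the argument of \cite{EremenkoCurves} quantitative. It uses
Rickman's covering lemma, Cartan's lemma, the Remez inequality,
Nadirashvili's three circles theorem, and an estimate of the derivative
in terms of area.

We take the same starting point from these papers, but use no uniqueness
theorem, either qualitative or quantitative. Instead we use two
properties of a majority of the indices. First, two majorities
intersect. Applied at the points $z$ and $-z,$ this bounds the gradients
of the logarithmic distances to the hyperplanes in terms of the
\emph{square root} of the characteristic of $f.$ Second, a majority
carries at least half the weight in an average. Applied to the Laplacian
of a concave function of those distances, this turns the gradient bound
into a bound for the characteristic itself.

Several devices in the proof are borrowed. The gradient bound is modelled
on the classical inequality $(\varphi')^2\le2\varphi\sup|\varphi''|$ for
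non-negative functions on the line; see \cite{Glaeser}. Taking the
Laplacian of a concave function of a logarithmic distance is standard in
the negative curvature method, as in \cite{CG}. Taking a supremum over
discs whose radii are proportional to their distance from the boundary
goes back to proofs of Bloch's theorem, and is also done in
\cite{Lewis} and \cite[\S7]{CE}.

Section~\ref{linalgsec} contains the linear algebra.
Sections~\ref{harnacksec} and~\ref{charsec} carry out the two steps just
described, and concern only harmonic functions. In
section~\ref{mainsec} we return to holomorphic curves.

\section{Linear Algebra of the Omitted Hyperplanes}\label{linalgsec}

The two facts in this section are variants of estimates in
\cite[\S2, \S8]{CE}. For $w$ in $\mathbf{C}^{n+1}$ and any set $I$ of
$n+1$ indices,
\begin{equation}\label{normeqn}
  \lambda_0(I)\|w\|^2\le\sum_{j\in I}|H_j(w)|^2\le\lambda_n(I)\|w\|^2.
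\end{equation}
The trace of $A_IA_I^*$ is $n+1,$ so $\lambda_0(I)\le1$ and
$G\ge\log(n+1).$

\begin{prop}\label{majorityprop}
For each $w$ in $\mathbf{C}^{n+1},$ at least $n+1$ indices $j$ satisfy
$$
  |H_j(w)|^2\ge e^{-G}\|w\|^2\ge e^{-3G}\sum_{k=0}^{2n}|H_k(w)|^2.
$$
\end{prop}

\begin{proof}
By \eqref{Gdef} and \eqref{normeqn}, every set of $n+1$ indices contains
one for which the first inequality holds. So it fails for at most $n$
indices. The second inequality holds because $|H_k(w)|\le\|w\|$ and
$2n+1\le(n+1)^2\le e^{2G}.$
\end{proof}

\begin{prop}\label{FSprop}
Let $I$ attain the minimum defining $G^\#,$ let $f$ be a holomorphic
curve, and let $g_j=H_j(f_0,\ldots,f_n).$ Then for every complex number
$c,$
$$
  (f^\#)^2\le(G^\#)^2\,
  \frac{\sum_{j\in I}|g_j'-cg_j|^2}{\sum_{j\in I}|g_j|^2}.
$$
\end{prop}

\begin{proof}
Since $f\wedge f'=f\wedge(f'-cf),$ we have $f^\#\le\|f'-cf\|/\|f\|.$
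Apply \eqref{normeqn} to $f'-cf$ and to $f,$ and note that
$\lambda_n(I)/\lambda_0(I)\le(G^\#)^2.$
\end{proof}

\section{Harnack's Inequality and a Gradient Estimate}\label{harnacksec}

In this section and the next, $u_0,\ldots,u_{2n}$ are harmonic functions
on the unit disc, $b$ is a positive number, and
$$
  u=\log\sum_{j=0}^{2n}e^{u_j},\qquad\quad s_j=u-u_j+2b.
$$
The function $u$ is smooth and subharmonic, $u_j\le u,$ and $s_j\ge2b.$
Our only hypothesis is that
\begin{equation}\label{majority}
  \text{at each point, $u-u_j\le b$ for at least $n+1$ indices $j.$}
\end{equation}
For $0<r<1-|a|,$ we define the characteristic
$$
  T(a,r)=\int_0^{2\pi}u(a+re^{i\theta})\frac{d\theta}{2\pi}-u(a)\ge0.
$$
We use Harnack's inequality together with its infinitesimal form: if
$v\ge0$ is harmonic on $|z|<t,$ then
\begin{equation}\label{harnack}
  v(z)\ge\frac{t-|z|}{t+|z|}\,v(0)
  \qquad\text{and}\qquad
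  |\nabla v(0)|\le\frac{2v(0)}{t}.
\end{equation}

\begin{lemma}\label{gradlemma}
Assume \eqref{majority}. Then for every $j$ and $0<r<1-|a|,$
$$
  |\nabla s_j(a)|^2\le\frac{16}{r^2}\,s_j(a)\bigl(s_j(a)+4T(a,r)\bigr).
$$
\end{lemma}

\begin{proof}
Write $T=T(a,r)$ and $s=s_j(a),$ and rescale so that $a=0$ and $r=1.$
Subtracting one harmonic function from $u$ and from all the $u_k$
changes neither the hypothesis nor the conclusion. We subtract the
Poisson integral of $u,$ so that $u_k\le u\le0$ on $|z|<1$ and
$u(0)=-T.$

For each $k,$ the harmonic function $-u_k(z)-u_k(-z)$ is even, so it
equals $v(z^2)$ for a harmonic function $v\ge0$ on the unit disc. As
$v(0)\ge2T,$ \eqref{harnack} gives
$$
  u_k(z)+u_k(-z)\le-2T\,\frac{1-|z|^2}{1+|z|^2}\le-2T+4T|z|^2.
$$
Two sets of $n+1$ indices out of $2n+1$ must meet. So by
\eqref{majority}, for each $z$ there is a $k$ with $u-u_k\le b$ at both
$z$ and $-z.$ Hence
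\begin{equation}\label{twopoint}
  u(z)+u(-z)\le2b-2T+4T|z|^2\qquad\text{for }|z|<1.
\end{equation}

Next, the numbers $p_k=e^{u_k(0)-u(0)}$ have sum $1,$ so by concavity of
the logarithm,
$$
  u=u(0)+\log\sum_kp_ke^{u_k-u_k(0)}
  \ge u(0)+\sum_kp_k\bigl(u_k-u_k(0)\bigr).
$$
Call the right-hand side $h.$ It is harmonic, and it has the same value
and gradient as $u$ at $0.$ Let $t=\sqrt{s/(s+4T)}\le1.$ Since $h\le u$
and $u_j\le u,$ \eqref{twopoint} shows that the harmonic function
$$
  V(z)=2b-2T+4Tt^2-h(z)-u_j(-z)
$$
is non-negative on $|z|<t.$ We have $V(0)=s+4Tt^2\le2s$ and
$\nabla V(0)=-\nabla s_j(0).$ By \eqref{harnack},
$|\nabla s_j(0)|\le4s/t=4\sqrt{s(s+4T)}.$
\end{proof}

\section{From the Gradient Estimate to a Bound on the Characteristic}
\label{charsec}

In this section we remove $T$ from Lemma~\ref{gradlemma}. We compose
$s_j$ with a concave function $\psi,$ chosen so that $\psi''$ cancels
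the dependence of the gradient bound on $s_j.$

\begin{theorem}\label{harmonicthm}
Assume \eqref{majority}, and let $C=5\cdot10^{11}.$ Then for every $j$
and $|z|<1,$
$$
  |\nabla s_j(z)|\le\frac{C\,s_j(z)}{1-|z|}.
$$
\end{theorem}

\begin{proof}
Replacing $u_j(z)$ by $u_j(\rho z)$ and letting $\rho\uparrow1$ at the
end, we may assume that $u$ is bounded. Put
$$
  r(a)=\frac{1-|a|}{10},\qquad
  M=\sup_{|a|<1}T(a,r(a))<\infty,\qquad
  L=\log\left(1+\frac{4M}{3b}\right).
$$
By Lemma~\ref{gradlemma}, at every point $z$ of the disc,
\begin{equation}\label{gradM}
  |\nabla s_j|^2\le\frac{16\,s_j(s_j+4M)}{r(z)^2}.
\end{equation}
We claim that $L\le46.$ To prove this we may assume $M>0.$ Define
$$
  \psi(x)=\int_0^x\log\left(1+\frac{4M}{y}\right)dy,
  \qquad\text{so that}\qquad
  \psi''(x)=-\frac{4M}{x(x+4M)}.
$$
The function $\psi$ is increasing and concave on $[0,\infty)$ with
$\psi(0)=0,$ hence subadditive, and
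$$
  \psi(M)\le\int_0^M\log\frac{5M}{y}\,dy=(1+\log5)M<3M.
$$

Since $\Delta s_j=\Delta u,$ \eqref{gradM} gives
$$
  \Delta\bigl(\psi(s_j)\bigr)
  =\psi'(s_j)\Delta u+\psi''(s_j)|\nabla s_j|^2
  \ge\psi'(s_j)\Delta u-\frac{64M}{r(z)^2}.
$$
Here $\Delta u\ge0$ and $\psi'>0.$ By \eqref{majority}, at each point
more than half of the indices have $s_j\le3b,$ and for these
$\psi'(s_j)\ge L.$ So the average
$\Psi=\frac{1}{2n+1}\sum_j\psi(s_j)$ satisfies
$$
  \Delta\Psi\ge\frac{L}{2}\,\Delta u-\frac{64M}{r(z)^2}.
$$

Fix $a.$ On the disc $|z-a|\le r(a)$ we have $r(z)\ge\frac{9}{10}r(a),$
and so $64/r(z)^2\le80/r(a)^2.$ Therefore
$$
  \Psi(z)-\frac{L}{2}\,u(z)+20M\,\frac{|z-a|^2}{r(a)^2}
$$
is subharmonic there. With a bar denoting the mean over the circle
$|z-a|=r(a),$ the sub-mean value property says
$$
  \frac{L}{2}\,T(a,r(a))\le\overline{\Psi}-\Psi(a)+20M.
$$
On the other hand, $\overline{s_j}=s_j(a)+T(a,r(a))\le s_j(a)+M,$ so by
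concavity and subadditivity,
$$
  \overline{\psi(s_j)}\le\psi\bigl(s_j(a)+M\bigr)
  \le\psi(s_j(a))+3M.
$$
Averaging over $j$ gives $\overline{\Psi}-\Psi(a)\le3M,$ and thus
$L\,T(a,r(a))\le46M.$ Taking the supremum over $a$ and dividing by $M$
proves the claim.

Finally, $s_j\ge2b$ gives
$s_j+4M\le(1+2M/b)s_j\le\frac32e^{46}s_j.$ Insert this in
\eqref{gradM} and use $e^{23}<10^{10}$ to get
\[
  (1-|z|)^2|\nabla s_j|^2\le2400\,e^{46}s_j^2\le C^2s_j^2.\qedhere
\]
\end{proof}

\section{The Theorems of Landau and Schottky}\label{mainsec}

We now apply Theorem~\ref{harmonicthm} to a holomorphic curve, and
obtain the theorem of the introduction in its invariant form.

\begin{theorem}[{\textbf{Landau type theorem}}]\label{landauthm}
If a holomorphic map $f$ from the unit disc to $\mathbf{P}^n$ omits
$2n+1$ hyperplanes $H_0,\ldots,H_{2n}$ in general position, and $G$ and
$G^\#$ are given by \eqref{Gdef}, then
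$$
  f^\#(z)\le\frac{5\cdot10^{12}\,G\,G^\#}{1-|z|^2}
  \qquad\text{for }|z|<1.
$$
\end{theorem}

Cherry and Eremenko show by an example that the linear dependence on $G$
cannot be improved, and they ask whether the estimate must depend on $n$
in some further way \cite[\S8]{CE}. By Theorem~\ref{landauthm}, it need
not. We have not tried to optimize the numerical constant.

\begin{proof}
The statement is invariant under automorphisms of the disc, so we take
$z=0.$ Let $g_j=H_j(f_0,\ldots,f_n).$ These functions have no zeros, so
the functions $u_j=\log|g_j|^2$ are harmonic. By
Proposition~\ref{majorityprop}, they satisfy \eqref{majority} with
$b=3G.$

From here on, all functions are evaluated at $0.$ With
$c=\partial u/\partial z,$ we have
$\partial s_j/\partial z=c-g_j'/g_j,$ so Theorem~\ref{harmonicthm} gives
$$
  |g_j'-cg_j|=\tfrac12|g_j|\,|\nabla s_j|\le\tfrac12C\,|g_j|\,s_j.
$$
By Proposition~\ref{FSprop}, with $I$ as in that proposition,
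$$
  (f^\#)^2\le\frac{(CG^\#)^2}{4}\sum_{j\in I}q_js_j^2,
  \qquad\text{where}\quad
  q_j=\frac{e^{u_j}}{\sum_{k\in I}e^{u_k}}.
$$
The $q_j$ have sum $1,$ so the terms with $s_j\le4b$ contribute at most
$16b^2.$ By \eqref{majority}, some $k$ in $I$ has $s_k\le3b,$ whence
$q_j\le e^{s_k-s_j}\le e^{3b-s_j}.$ The function $x^2e^{-x}$ decreases
for $x\ge2,$ and $4b\ge12\log2>2,$ so each term with $s_j>4b$ is at most
$16b^2e^{-b}.$ There are at most $n+1\le e^b$ such terms. Thus
$\sum q_js_j^2\le32b^2=288G^2,$ and
\[
  f^\#(0)\le\sqrt{72}\,C\,G\,G^\#\le5\cdot10^{12}\,G\,G^\#.\qedhere
\]
\end{proof}

Theorem~\ref{harmonicthm} also limits directly how fast $f$ can approach
a hyperplane. The estimate below does not involve $G^\#,$ although as
$|z|\to1$ it is much weaker than \cite[Th.~8.3]{CE}, which is derived
from the Landau type theorem by an argument of Dufresnoy.

\begin{theorem}[{\textbf{Schottky type theorem}}]
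Let $f$ be as in Theorem~\ref{landauthm}, let
$\delta_j=|H_j\circ f|/\|f\|,$ and let $C=5\cdot10^{11}.$ Then for every
$j$ and $|z|<1,$
$$
  \log\frac{1}{\delta_j(z)}\le
  \frac{1}{(1-|z|)^{C}}\left[\log\frac{1}{\delta_j(0)}+4G\right].
$$
\end{theorem}

\begin{proof}
Take $u_j$ and $b=3G$ as in the preceding proof. Integrating the bound
for $|\nabla\log s_j|$ in Theorem~\ref{harmonicthm} along a radius gives
$s_j(z)\le(1-|z|)^{-C}s_j(0).$ By Proposition~\ref{majorityprop},
$-G\le u-\log\|f\|^2\le2G,$ and hence
$0\le s_j-2\log(1/\delta_j)\le8G.$ The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} F.~Berteloot and J.~Duval,
\textit{Sur l'hyperbolicit\'e de certains compl\'ementaires,}
Enseign. Math. (2) \textbf{47} (2001), 253--267.

\bibitem{CG} J.~Carlson and P.~Griffiths,
\textit{A defect relation for equidimensional holomorphic mappings
between algebraic varieties,}
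Ann. of Math. (2) \textbf{95} (1972), 557--584.

\bibitem{CE} W.~Cherry and A.~Eremenko,
\textit{Landau's theorem for holomorphic curves in projective space and
the Kobayashi metric on hyperplane complements,}
Pure Appl. Math. Q. \textbf{7} (2011), 199--221; arXiv:math/0607743.

\bibitem{Cowen} M.~Cowen,
\textit{The Kobayashi metric on $\mathbf{P}_n-(2^n+1)$ hyperplanes,}
in Value Distribution Theory, Part~A, Dekker, New York, 1974.

\bibitem{Dufresnoy} J.~Dufresnoy,
\textit{Th\'eorie nouvelle des familles complexes normales. Applications
\`a l'\'etude des fonctions alg\'ebro\"{\i}des,}
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{61} (1944), 1--44.

\bibitem{Duval} J.~Duval,
\textit{Around Brody lemma,} arXiv:1703.01850.

\bibitem{EremenkoCurves} A.~Eremenko,
\textit{A Picard type theorem for holomorphic curves,}
Period. Math. Hungar. \textbf{38} (1999), 39--42.

\bibitem{ICM} A.~Eremenko,
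\textit{Value distribution and potential theory,}
Proceedings of the International Congress of Mathematicians
(Beijing, 2002); arXiv:math/0304332.

\bibitem{ES} A.~Eremenko and M.~Sodin,
\textit{The value distribution of meromorphic functions and meromorphic
curves from the point of view of potential theory,}
St. Petersburg Math. J. \textbf{3} (1992), 109--129.

\bibitem{Glaeser} G.~Glaeser,
\textit{Racine carr\'ee d'une fonction diff\'erentiable,}
Ann. Inst. Fourier (Grenoble) \textbf{13} (1963), 203--210.

\bibitem{Hempel} J.~A.~Hempel,
\textit{The Poincar\'e metric on the twice punctured plane and the
theorems of Landau and Schottky,}
J. London Math. Soc. (2) \textbf{20} (1979), 435--445.

\bibitem{Jenkins} J.~A.~Jenkins,
\textit{On explicit bounds in Landau's theorem. II,}
Canad. J. Math. \textbf{33} (1981), 559--562.

\bibitem{Lewis} J.~L.~Lewis,
\textit{Picard's theorem and Rickman's theorem by way of Harnack's
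inequality,}
Proc. Amer. Math. Soc. \textbf{122} (1994), 199--206.

\end{thebibliography}
\end{document}
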